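\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Mis}{\mathrm{Mis}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Learning Linear Classes under Adaptive Injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the injection model of Goel, Hanneke, Moran and Shetty, an adversary inserts arbitrary, correctly labeled instances into an i.i.d.\ stream from an unknown distribution. The learner may abstain. It pays for every mistake and for every abstention on an i.i.d.\ instance. The optimal error over $T$ rounds was recently determined for \emph{oblivious} adversaries. For \emph{adaptive} adversaries it has remained open even for halfspaces in $\R^d$, where the best known bound is $O(d^{5/2}\sqrt{T}\log^{5/2}T)$.

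We show that the optimal error for halfspaces is $\Theta(\sqrt{dT})$ when $T\ge d^6$, and is within a factor $O(\sqrt{\log d})$ of $\sqrt{dT}$ for all $T\ge d\ge2$. Using a compression scheme, we obtain error $O(\sqrt{DT\log(KT)})$ for every $D$-dimensional linear class with $K$ labels. This is tight up to $O(\sqrt{\log T})$; unlike in PAC learning, the dependence on $K$ is unavoidable. Finally, for every binary class of finite reduction dimension we attain the optimal oblivious tradeoff between mistakes and abstentions against adaptive adversaries, up to constant factors and an additive term that is polylogarithmic in $T$ for halfspaces of fixed dimension.
\end{abstract}

\section{Introduction}

A deployed predictor meets ordinary instances, which may be modeled as independent draws from a distribution, together with instances designed to make it fail. If it must answer all of them, then even thresholds on the line cannot be learned \cite{Lit88}. Goel, Hanneke, Moran and Shetty \cite{GHMS23} proposed to let the predictor abstain, and to charge for an abstention only when the instance was an ordinary one. They showed that every VC class is learnable in this model if the distribution is known. For an unknown distribution they handled rectangles and classes of VC dimension one, and they left other classes and multi-class prediction open.

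Much has been learned since. Edelman and Goel \cite{EG26} proved an $\Omega(\sqrt T)$ lower bound, obtained error $\tilde O(T^{2/3})$ for halfspaces in the plane, and asked whether adaptive injections can force larger error than oblivious ones for natural classes. Yu and Blanchard \cite{YB26} obtained sublinear error for all VC classes against oblivious adversaries. They did the same against adaptive adversaries for classes of finite \emph{reduction dimension}, which include halfspaces. Montasser \cite{Mon26} studies an agnostic version of the problem using brackets. The strongest results for our setting that we know of are due to Blanchard, Edelman, Goel, Narayanan and Yu \cite{BEGNY26}. For VC dimension $d$ and an oblivious adversary they achieve $O(T^\alpha)$ mistakes and $O(dT^{1-\alpha})$ abstentions, and they prove this tradeoff optimal. For an adaptive adversary and reduction dimension $\Delta$ they achieve
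\begin{equation}\label{eq:prev}
O(T^\alpha+d^2\Delta\log^4T)\ \text{ mistakes}\qquad\text{and}\qquad O(d^2\Delta\,T^{1-\alpha}\log^4T)\ \text{ abstentions.}
\end{equation}
For halfspaces the factor $d^2\Delta\log^4T$ is $d^5\log^5T$. So \eqref{eq:prev} gives no guarantee until $T$ exceeds $d^5$, and for every $T$ it leaves open whether adaptivity costs a polynomial factor in the dimension.

We show that it does not. Our treatment of linear classes shares its setup with the approach of Balcan, Daniely, Mehta, Urner and Vazirani \cite{BDMUV14} to learning from revealed preferences. They read each choice of a maximizing agent as a set of linear inequalities on a weight vector in $\R^D$. Following Daniely and Shalev-Shwartz \cite{DS14}, they then compress all the inequalities of a sample to $O(D)$ of them. The predictor decoded from these inequalities is accurate on i.i.d.\ data, but it can be wrong on every injected instance. We compress the same inequalities, to size $2D$, into a predictor that is \emph{never} wrong and that rarely abstains on i.i.d.\ data. Its description is short enough that the learner can hedge over all ways of picking it out of a contaminated history.

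\subsection{Our Results}

For every $D$-dimensional linear class with $K$ labels, we give a deterministic learner with error $O(\sqrt{DT\log(KT)})$ against adaptive injections (Theorem~\ref{t:linear}). For halfspaces this is sublinear as soon as $T\gg d\log d$. We also prove a lower bound that matches up to a factor $O(\sqrt{\log T})$. It shows that a $3$-dimensional linear class with infinitely many labels can force linear error, although the PAC sample complexity of linear classes does not depend on the number of labels \cite{DS14,BDMUV14}.

For binary classes we then remove the logarithm. For VC dimension $d$ and reduction dimension $\Delta$, we improve \eqref{eq:prev} to
\[
O(T^\alpha)\ \text{ mistakes}\qquad\text{and}\qquad O(dT^{1-\alpha}+\Delta\log^4T)\ \text{ abstentions}
\]
(Theorem~\ref{t:binary}). The reduction dimension now enters only additively, and the leading terms are those that are optimal against oblivious adversaries. Together, the two theorems determine the optimal error for halfspaces (Corollary~\ref{c:half}). Table~\ref{tab} collects the bounds; a $*$ marks those that follow from \cite{BEGNY26}.

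\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}\hline
 & {\bf Previous upper bound} & {\bf Upper bound} & {\bf Lower bound}\\ \hline\hline
Halfspaces, $T\ge d^6$ & $O(d^{5/2}\sqrt T\log^{5/2}T)^*$ & $O(\sqrt{dT})$ & $\Omega(\sqrt{dT})$\\ \hline
Halfspaces, $T\ge d$ & $O(d^{5/2}\sqrt T\log^{5/2}T)^*$ & $O(\sqrt{dT\log d})$ & $\Omega(\sqrt{dT})$\\ \hline
VC dim.\ $d$, red.\ dim.\ $\Delta$ & $O(d\sqrt{\Delta T}\log^2T)^*$ & $O(\sqrt{dT}+\Delta\log^4T)$ & $\Omega(\sqrt{dT})^*$\\ \hline
Linear, $K$ labels & --- & $O(\sqrt{DT\log(KT)})$ & $\Omega\big(\sqrt{DT\log_T(KT)}\big)$\\ \hline
\end{tabular}
\caption{Error against adaptive injections. All entries are capped at $T$. In the last two rows, the lower bound is for the worst class of the given dimension $d$ or $D$.}
\label{tab}
\end{table}

Several of our tools have earlier sources. The compression scheme is an algebraic form of vertical decomposition, whose cells are known to be defined by $2D$ hyperplanes \cite{EHKS20}. Cell decompositions were used to build brackets for halfspaces in \cite{BKMS21}. Experts that guess which rounds were clean appear in \cite{YB26,BEGNY26}, and \cite{BEGNY26} combines them with multiplicative weights much as we do. The potential in Section~\ref{s:binary} is a softened version of the weighted shattering potential of \cite{BEGNY26}, where restarts and the ages of examples are also used to remove logarithms. Applying VC bounds to the clean part of a contaminated history is an ingredient of \cite{Mon26}. Our lower bound extends the tree constructions of \cite{EG26,YB26,BEGNY26}.

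As in \cite{BEGNY26}, our guarantees are statistical, and the learners take time exponential in the dimension. We do not know whether the factor $\sqrt{\log d}$ is needed for halfspaces when $T<d^6$.

\section{Preliminaries}

Let $\Xcal$ be a domain, $\Ycal$ a label set, and $\CH\subseteq\Ycal^\Xcal$ a class. The horizon $T\ge2$ is known to the learner. Constants hidden in asymptotic notation are absolute, and we make the usual measurability assumptions.

\subsection{Classes of predictors}

\begin{definition}[Linear class \cite{DS14,BDMUV14}]
Let $|\Ycal|=K\ge2$ and $\Psi:\Xcal\times\Ycal\to\R^D$. The \emph{$D$-dimensional linear class} $\CH_\Psi$ consists of the functions
\[
h_w(x)=\argmax_{y\in\Ycal}\inner{w,\Psi(x,y)},\qquad w\in\R^D,
\]
with ties broken by a fixed order on $\Ycal$.
\end{definition}

Halfspaces in $\R^d$ are the case $K=2$, $D=d+1$, with $\Psi(x,1)=(x,1)$ and $\Psi(x,0)=0$.

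For a binary class $\CH$ and a set $A$ of labeled examples, let $\CH_A$ be the set of hypotheses in $\CH$ that are consistent with $A$.

\begin{definition}[Reduction dimension \cite{YB26}]
A binary class $\CH$ has \emph{$\ell$-reduction dimension} $\Delta\ge1$ if for all $n\ge\Delta$ and all $x_1,\dots,x_n\in\Xcal$, the classes $\CH_A$ with $|A|\le\ell$ have at most $n^\Delta$ distinct projections onto $\{x_1,\dots,x_n\}$.
\end{definition}

\subsection{Learning model}

The adversary fixes a distribution $P$ over $\Xcal$ and a target $h^*\in\CH$, both hidden from the learner. In each round $t=1,\dots,T$ it secretly declares the round \emph{clean} or \emph{injected}. In a clean round $x_t$ is a fresh draw from $P$. In an injected round the adversary chooses $x_t$. The learner sees $x_t$, outputs a label or the abstention symbol $\bot$, and then sees $h^*(x_t)$. An \emph{adaptive} adversary may base its choices on the entire past. An \emph{oblivious} adversary fixes the injected rounds and their instances in advance, possibly at random.

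Let $\Mis$ be the number of rounds in which the learner outputs a wrong label, and $\Abs$ the number of clean rounds in which it abstains. The \emph{error} is $\E[\Mis+\Abs]$. The \emph{optimal error} of a class is the infimum over learners of the worst-case error against adaptive adversaries.

We generate the clean instances from an infinite i.i.d.\ sequence $\xi_1,\xi_2,\dots\sim P$: the $n$-th clean round presents $\xi_n$. Our learners use the label only in rounds in which they predict, so our upper bounds also hold under the censored feedback of \cite{YB26,BEGNY26}. Our lower bounds hold for oblivious adversaries and full feedback.

\section{Certifying compression for linear multi-class hypothesis classes}
\label{s:compress}

Let $x_1,\dots,x_n$ be labeled by $h_{w^*}\in\CH_\Psi$. As in \cite{BDMUV14}, consider
\begin{equation}\label{eq:Z}
Z=\{\Psi(x_i,y_i)-\Psi(x_i,y)\ :\ i\in[n],\ y\ne y_i\},\qquad y_i=h_{w^*}(x_i).
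\end{equation}
Every $z\in Z$ satisfies $\inner{z,w^*}\ge0$. The learner of \cite{DS14,BDMUV14} uses a few elements of $Z$ to describe one good weight vector, the point of minimal norm in the convex hull of $Z$. We use a few elements of $Z$ to describe a set of weight vectors that contains $w^*$ and on which the labels of the sample are constant.

\begin{definition}[Codes and cells]
A \emph{code} has $2D$ slots $(j,\sigma)$, where $j\in[D]$ and $\sigma\in\{+1,-1\}$. Each slot is either empty or holds a vector $z_j^\sigma\in\R^D$ and a bit $b_j^\sigma\in\{0,1\}$. A code is decoded as follows. Let $R_0(z)=z$. For $j=1,\dots,D$, define the \emph{pivot} $p_j^\sigma=R_{j-1}(z_j^\sigma)$ of each nonempty slot $(j,\sigma)$. Then, writing $u=R_{j-1}(z)$, set
\[
R_j(z)=\begin{cases}u&\text{if }u_j=0,\\[2pt] u-\dfrac{u_j}{(p_j^\sigma)_j}\,p_j^\sigma&\text{if }\sign(u_j)=\sigma.\end{cases}
\]
The value $R_j(z)$ is undefined if $u$ is undefined or the slot needed is empty. The code is \emph{valid} if every pivot is defined and $\sign((p_j^\sigma)_j)=\sigma$. The \emph{cell} of a valid code is
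\[
C=\{w\in\R^D:\ \sign\inner{p_j^\sigma,w}=b_j^\sigma\text{ for every nonempty slot }(j,\sigma)\},
\]
where $\sign(0)=0$. The cell of an invalid code is empty.
\end{definition}

\begin{lemma}\label{l:code}
Fix $w^*\in\R^D$. To every finite $Z\subseteq\{z:\inner{z,w^*}\ge0\}$ one can assign a code, with vectors from $Z$, such that:
\begin{enumerate}
\item its cell $C$ contains $w^*$, and $\sign\inner{z,w}=\sign\inner{z,w^*}$ for all $z\in Z$ and $w\in C$;
\item every $Z'\subseteq Z$ that contains the vectors of this code is assigned the same code.
\end{enumerate}
\end{lemma}

\begin{proof}
We fill the slots in the order $j=1,\dots,D$ and maintain the following invariant for all $z\in Z$. The vector $R_j(z)$ is defined, its first $j$ coordinates vanish, $\inner{R_j(z),w^*}\ge0$, and $z-R_j(z)$ is a nonnegative combination of the pivots chosen so far. This holds for $j=0$.

To fill slot $(j,\sigma)$, consider the $z\in Z$ for which the $j$-th coordinate of $R_{j-1}(z)$ has sign $\sigma$. If there are none, leave the slot empty. Otherwise let $z_j^\sigma$ be the one that minimizes
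\[
\frac{\inner{R_{j-1}(z),w^*}}{|R_{j-1}(z)_j|},
\]
breaking ties lexicographically in $z$, and put $b_j^\sigma=\sign\inner{p_j^\sigma,w^*}\in\{0,1\}$. Suppose that $u=R_{j-1}(z)$ has $\sign(u_j)=\sigma$, and write $p=p_j^\sigma$. Then $u_j/p_j>0$, the first $j$ coordinates of $R_j(z)$ vanish, and
\[
\inner{R_j(z),w^*}=|u_j|\left(\frac{\inner{u,w^*}}{|u_j|}-\frac{\inner{p,w^*}}{|p_j|}\right)\ge0 .
\]
If $u_j=0$ then $R_j(z)=u$. So the invariant is preserved.

The resulting code is valid and $w^*\in C$. Since $R_D(z)=0$, each $z\in Z$ is a combination $\sum_p\lambda_pp$ of pivots with $\lambda_p\ge0$. For $w\in C$ all the numbers $\inner{p,w}$ are nonnegative. Hence $\inner{z,w}$ is positive if some pivot with $\lambda_p>0$ has bit $1$, and is zero otherwise. This does not depend on $w$, which proves the first property. The second follows by induction on $j$: each minimizer over $Z$ lies in $Z'$, and a slot that is empty for $Z$ is also empty for $Z'$.
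\end{proof}

A cell $C$ defines a partial predictor $e_C:\Xcal\to\Ycal\cup\{\bot\}$. We set $e_C(x)=y$ if $C\neq\emptyset$ and $h_w(x)=y$ for all $w\in C$, and $e_C(x)=\bot$ if there is no such $y$. Let $C_n$ be the cell that Lemma~\ref{l:code} assigns to the set \eqref{eq:Z} formed from $\xi_1,\dots,\xi_n$.

\begin{theorem}\label{t:certify}
For every $x\in\Xcal$ we have $e_{C_n}(x)\in\{h_{w^*}(x),\bot\}$. Moreover, for every $i>n$,
\[
\Pr[e_{C_n}(\xi_i)=\bot]\le\frac{2D}{n+1}.
\]
\end{theorem}

\begin{proof}
The first claim holds because $w^*\in C_n$. For the second we may take $i=n+1$, and we use the standard leave-one-out argument. By the first property in Lemma~\ref{l:code}, all $w\in C_{n+1}$ have the same set of maximizing labels at $\xi_{n+1}$. So $e_{C_{n+1}}(\xi_{n+1})\neq\bot$.

Call an index in $[n+1]$ \emph{essential} if deleting that instance changes the code. By the second property, an essential instance is the only one that contributes some vector of the code. Hence at most $2D$ indices are essential. The code is a symmetric function of $\xi_1,\dots,\xi_{n+1}$, so index $n+1$ is essential with probability at most $2D/(n+1)$. If it is not essential, then $C_n=C_{n+1}$.
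\end{proof}

\section{Learning linear classes under adaptive injections}

\subsection{The optimal error}

\begin{theorem}\label{t:linear}
Let $\CH_\Psi$ be a $D$-dimensional linear class with $K$ labels, and let $\Lambda=2D\ln(2K^2T)$. For every $B\in[\Lambda,T]$ there is a deterministic learner that, against every adaptive adversary, satisfies
\[
\Mis\le\frac{4\Lambda T}{B}\qquad\text{and}\qquad\E[\Abs]\le\left(2+6\left\lceil\frac{\ln(T/B)}{\ln(B/D)}\right\rceil\right)B .
\]
The optimal error of $\CH_\Psi$ is at most $12\sqrt{\Lambda T}=O(\sqrt{DT\log(KT)})$. Conversely, for all $T\ge D\ge3$ and $K\ge2$, some $D$-dimensional linear class with $K$ labels has optimal error
\[
\Omega\left(\min\left\{T,\ \sqrt{DT\,\frac{\log(KT)}{\log T}}\right\}\right).
\]
\end{theorem}

\begin{proof}
We define a pool of experts, each of which outputs a label or $\bot$ in every round. An expert is specified by giving, for each of the $2D$ slots, either nothing or a tuple $(s,y,y',b)$ with $s\in[T]$, labels $y\ne y'$, and a bit $b$. The tuple stands for the vector $\Psi(x_s,y)-\Psi(x_s,y')$ and the bit $b$. The expert outputs $\bot$ until all the rounds it names have passed. From then on it outputs $e_C(x_t)$, where $C$ is the cell of its code. The number of experts is at most $(1+2K(K-1)T)^{2D}\le e^\Lambda$.

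Call an expert \emph{sound} on a run if it never outputs a wrong label. The expert with all slots empty has cell $\R^D$, so it is sound. We run Algorithm~\ref{a:mw}, given in the next subsection, on this pool. By Lemma~\ref{l:mw} it makes at most $4\Lambda T/B$ mistakes. Also, for each sound expert, it abstains in at most $4B$ of the rounds in which that expert outputs a label.

Let $h^*=h_{w^*}$. If there are at least $n$ clean rounds, then some expert names the code of $C_n$ using only the first $n$ of them. This expert is sound by Theorem~\ref{t:certify}, and it outputs $e_{C_n}(x_t)$ in all later rounds.

Put $r=\lceil B/D\rceil$, $n_j=\lceil B\rceil r^j$ and $J=\lceil\ln(T/B)/\ln(B/D)\rceil$, so that $n_J\ge T$. The first $n_0$ clean rounds contribute at most $n_0\le2B$ abstentions. For $0\le j<J$, consider the clean rounds that present $\xi_i$ with $n_j<i\le n_{j+1}$. The learner abstains in at most $4B$ of those with $e_{C_{n_j}}(\xi_i)\ne\bot$. By Theorem~\ref{t:certify}, the expected number of the others is at most
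\[
(n_{j+1}-n_j)\frac{2D}{n_j+1}\le2D(r-1)\le2B .
\]
Summing over $j$ gives $\E[\Abs]\le(2+6J)B$.

If $\Lambda\le T$, take $B=\sqrt{\Lambda T}$. Then $B/D\ge B/\Lambda=T/B$, so $J\le1$ and the error is at most $4B+8B$. If $\Lambda>T$, the bound $12\sqrt{\Lambda T}$ is trivial. The lower bound is proved in Appendix~\ref{s:lower}.
\end{proof}

\subsubsection{Aggregating experts that abstain}

The aggregation rule is a variant of weighted majority \cite{LW94}; compare \cite{BEGNY26}. We say that an expert \emph{speaks} when it outputs a label.

\begin{algo}\label{a:mw}
Let $\rho=B/T$ and $\eta=\Lambda/B$. Give every expert weight $1$. In each round:
\begin{enumerate}
\item If the speaking experts hold less than a $\rho$ fraction of the total weight, abstain and multiply their weights by $1+\eta$.
\item Otherwise output a label that has the largest weight among the speaking experts. If it is wrong, set to zero the weight of every expert that output a wrong label.
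\end{enumerate}
\end{algo}

\begin{lemma}\label{l:mw}
Suppose that there are at most $e^\Lambda$ experts and that $\Lambda\le B\le T$. Fix a run and an expert that is sound on it. Let $a$ be the number of rounds in which this expert speaks and Algorithm~\ref{a:mw} abstains. Then $\Mis\le4\Lambda T/B$ and $a\le4B$.
\end{lemma}

\begin{proof}
An abstention multiplies the total weight by at most $1+\eta\rho=1+\Lambda/T$. In a round with a mistake, the true label holds at most half of the speaking weight. So the total weight is multiplied by at most $1-\rho/2$. The final weight of the sound expert is $(1+\eta)^a\ge e^{\eta a/2}$, since $\eta\le1$. Therefore
\[
e^{\eta a/2}\le e^\Lambda\,(1+\Lambda/T)^T\,(1-\rho/2)^{\Mis}\le e^{2\Lambda-\rho\,\Mis/2}.
\]
This gives $\eta a+\rho\,\Mis\le4\Lambda$, and both bounds follow.
\end{proof}

\subsection{Extensions}

\paragraph{Revealed preferences.}
Suppose that a buyer's utility is linear in $D$ known features of a bundle, and that each instance is a menu of $K$ bundles she can afford. Prices may be non-linear and goods indivisible. Her choice is a $D$-dimensional linear class, as in \cite{BDMUV14}. So her purchases can be forecast with error $O(\sqrt{DT\log(KT)})$ even if arbitrarily many menus are designed by an adversary.

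\paragraph{Classes given by sign tests.}
Suppose that each $x$ comes with $m$ vectors $z\in\R^D$, and that the signs of the products $\inner{z,w}$ determine $h_w(x)$. Replace \eqref{eq:Z} by these vectors, each oriented so that $\inner{z,w^*}\ge0$. A slot is then named by a round, an index in $[m]$, an orientation and a bit. The upper bounds of Theorem~\ref{t:linear} follow as before with $\Lambda=2D\ln(4mT+1)$. For example, intersections of $s$ halfspaces in $\R^d$ have $D=s(d+1)$ and $m=s$, and hence optimal error $O(\sqrt{sdT\log(sT)})$.

\paragraph{Adversaries that see the future.}
Lemma~\ref{l:mw} holds on every run, and Theorem~\ref{t:certify} concerns only the sequence $\xi_1,\xi_2,\dots$. So the upper bounds of Theorem~\ref{t:linear} remain true if the adversary sees this whole sequence before the first round.

\section{The exact tradeoff for binary classes}
\label{s:binary}

The logarithm in Theorem~\ref{t:linear} is the cost of naming rounds. For binary classes we can avoid guessing the clean rounds altogether. Instead we run a known-distribution learner on the empirical distribution of a recent window of rounds, injections included. We design this learner so that its abstentions are controlled by sets that are described by few examples. Their mass under $P$ can then be bounded whatever the adversary has injected.

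\begin{theorem}\label{t:binary}
Let $\CH$ be a binary class with VC dimension $d\ge1$ and $\ell$-reduction dimension $\Delta$, where $\ell=\lceil34\,d\ln(2T)\rceil$. For every integer $L\ge1$ there is a deterministic learner that, against every adaptive adversary, satisfies
\[
\Mis\le\frac{78\,dT}{L}\qquad\text{and}\qquad\E[\Abs]\le20L+O(\Delta\log^4T).
\]
In particular, the optimal error of $\CH$ is $O(\sqrt{dT}+\Delta\log^4T)$.
\end{theorem}

The form stated in the introduction is the case $L=\lceil dT^{1-\alpha}\rceil$. We prove the theorem in the next three subsections. Throughout, $p=\lceil16\ln(2T)\rceil$.

\subsection{Uniform convergence on the clean instances}

For a set $A$ of labeled examples and $y\in\{0,1\}$, let
\[
S(A,y)=\{x:\ h(x)=y\text{ for some }h\in\CH_A\}.
\]
Let $\CS$ be the family of all intersections of $p$ such sets, each with $|A|\le\ell$.

\begin{lemma}\label{l:uc}
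There is a number $\Gamma=O(\Delta\log^2T)$ such that, with probability at least $1-1/T$,
\begin{equation}\label{eq:good}
|I|\cdot P(S)\le2\,|\{i\in I:\xi_i\in S\}|+\Gamma\qquad\text{for all intervals $I\subseteq[T]$ and all $S\in\CS$.}
\end{equation}
\end{lemma}

\begin{proof}
The trace of $S(A,y)$ on a set of points is determined by $y$ and the projection of $\CH_A$ onto these points. So these sets have at most $2(2T)^\Delta$ traces on any $2T$ points; if $2T<\Delta$ this bound is trivial. Hence $\CS$ has at most $(2(2T)^\Delta)^p$ traces. Apply Theorem~\ref{t:vc} of Appendix~\ref{s:background} with $\delta=T^{-3}$ to each of the at most $T^2$ intervals.
\end{proof}

\subsection{Learning from one window}

Fix a nonempty finite sequence $W$ of instances and a number $\beta\in[4,4T^2]$. For $V\subseteq\CH$ and $X=(X_1,\dots,X_k)\in\Xcal^k$, let
\[
\phi(V;X)=2^{-k}\,\big|\{(h(X_1),\dots,h(X_k)):h\in V\}\big|
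\]
be the fraction of the label patterns on $X$ that $V$ realizes. For $k=0$ this is $1$ if $V\neq\emptyset$ and $0$ otherwise. Define
\[
a_k(V)=\E_{X\sim W^k}\big[\phi(V;X)^p\big],\qquad\Theta(V)=\sum_{k=0}^{4d-1}\beta^ka_k(V),
\]
where $X\sim W^k$ denotes $k$ independent uniform draws from $W$.

The potential of \cite{BEGNY26} uses the indicator that $V$ shatters $X$ in place of $\phi(V;X)^p$. Shattering is a conjunction of $2^k$ conditions, whereas $\phi(V;X)^p$ is an average of conjunctions of only $p$ conditions. This is what allows us to apply Lemma~\ref{l:uc}.

\begin{algo}[Window learner with parameters $W$ and $\beta$]\label{a:window}
Start with $V=\CH$. Given $x$, let $V^y=\{h\in V:h(x)=y\}$.
\begin{enumerate}
\item If $\min\{\Theta(V^0),\Theta(V^1)\}>\frac34\Theta(V)$, abstain.
\item Otherwise propose a label $y$ that maximizes $\Theta(V^y)$. If the proposal is used and turns out to be wrong, replace $V$ by $V^{1-y}$.
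\end{enumerate}
\end{algo}

\begin{lemma}\label{l:mistakes}
At most $14\,d\ln\beta$ of the used proposals of Algorithm~\ref{a:window} are wrong.
\end{lemma}

\begin{proof}
Initially $\Theta(V)\le\sum_{k<4d}\beta^k\le\beta^{4d}$. Each update multiplies $\Theta(V)$ by at most $3/4$. Since $h^*\in V$ throughout, $\Theta(V)\ge a_0(V)=1$. Finally, $4/\ln(4/3)\le14$.
\end{proof}

\begin{lemma}\label{l:abstain}
Suppose that \eqref{eq:good} holds, and that $W$ consists of the instances of some consecutive rounds, $c$ of which are clean. Then in every state $V$ reached by Algorithm~\ref{a:window}, the set $Q$ of instances on which it would abstain satisfies
\[
c\cdot P(Q)\le\frac{4|W|}{\beta}+2\Gamma .
\]
\end{lemma}

\begin{proof}
Define
\[
g(x)=\sum_{k=0}^{4d-1}\beta^k\,\E_{X\sim W^k}\big[\phi(V;(X,x))^p\big].
\]
We show that $g$ is large on $Q$, that it is small on average over $W$, and that its average over $W$ controls its average under $P$.

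First, $\phi(V;(X,x))$ is the mean of $\phi(V^0;X)$ and $\phi(V^1;X)$. So the smaller of these two numbers is at most $\phi(V;(X,x))$. The larger is at most $\phi(V;X)$. Raising to the power $p$ and summing gives $\Theta(V^0)+\Theta(V^1)\le\Theta(V)+g(x)$. Therefore
\begin{equation}\label{eq:large}
g(x)>\Theta(V)/2\qquad\text{for all }x\in Q.
\end{equation}

Second, by Sauer's lemma and Hoeffding's inequality, every $X$ of length $4d$ satisfies
\[
\phi(V;X)\le2^{-4d}\sum_{i\le d}\binom{4d}{i}\le e^{-d/2}.
\]
Since $p\ge8\ln\beta$, we get $\beta^{4d}a_{4d}(V)\le1=a_0(V)$. Hence
\begin{equation}\label{eq:small}
\frac1{|W|}\sum_{x\in W}g(x)=\sum_{k=0}^{4d-1}\beta^ka_{k+1}(V)=\frac{\Theta(V)-a_0(V)+\beta^{4d}a_{4d}(V)}{\beta}\le\frac{\Theta(V)}{\beta}.
\end{equation}

Third, by Lemma~\ref{l:mistakes} we have $V=\CH_A$ with $|A|\le14d\ln\beta\le\ell-4d$. Fix $X$ of length $k<4d$, and draw $p$ independent uniform patterns $(\epsilon^i,y^i)\in\{0,1\}^k\times\{0,1\}$. Let $A_i$ be $A$ together with the points of $X$ labeled by $\epsilon^i$, and put
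\[
S=\bigcap_{i=1}^pS(A_i,y^i)\in\CS .
\]
Then $x\in S$ exactly when $V$ realizes all $p$ patterns on $(X,x)$. So $\Pr[x\in S]=\phi(V;(X,x))^p$. Moreover, $S$ is empty unless $V$ realizes every $\epsilon^i$ on $X$, which has probability $\phi(V;X)^p$. Averaging over $X$ and summing over $k$, we obtain a finite representation
\[
g=\sum_{S}\lambda_S\mathbf 1_S\qquad\text{with}\qquad S\in\CS,\quad\lambda_S\ge0,\quad\sum_S\lambda_S\le\Theta(V),
\]
in which the empty sets have been dropped.

The clean instances of $W$ are the $\xi_i$ for $i$ in an interval of length $c$. We apply \eqref{eq:good} to each $S$, and then use $g\ge0$ and \eqref{eq:small}:
\[
c\cdot\E_{x\sim P}[g(x)]\le2\sum_{x\in W}g(x)+\Gamma\,\Theta(V)\le\left(\frac{2|W|}{\beta}+\Gamma\right)\Theta(V).
\]
The lemma now follows from \eqref{eq:large} and Markov's inequality.
\end{proof}

\subsection{Combining windows of all lengths}

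The learner has a \emph{level} $j$ for each $j\ge0$ with $2^jL<T$. The number of levels is $J\le\log_2(2T)$. Level $j$ cuts time into consecutive windows of $2^jL$ rounds and abstains throughout the first. At the start of each later window it restarts Algorithm~\ref{a:window}, with $W$ the instances of the preceding window and $\beta=4^{j+1}\le4T^2$. In each round the learner uses the proposal of the lowest level that makes one. It abstains if no level does.

\begin{proof}[Proof of Theorem~\ref{t:binary}]
Level $j$ restarts at most $T/(2^jL)$ times. By Lemma~\ref{l:mistakes},
\[
\Mis\le\sum_{j\ge0}\frac{T}{2^jL}\cdot14\,d\,(j+1)\ln4=56\ln4\cdot\frac{dT}{L}\le\frac{78\,dT}{L}.
\]

Let $\pi_t$ be the $P$-measure of the set of instances on which the learner would abstain in round $t$. It is determined by the earlier rounds, so $\E[\Abs]=\E\big[\sum_{t\text{ clean}}\pi_t\big]$. The runs on which \eqref{eq:good} fails contribute at most $1$ to this expectation. Assume from now on that \eqref{eq:good} holds.

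Fix a round $t$ that is preceded by $n\ge1$ clean rounds, and suppose that $\pi=\pi_t>0$. Let $c_j$ be the number of clean rounds in the level-$j$ window just before the one containing $t$, with $c_j=0$ if there is no such window. Take these preceding windows for the levels $j$ at which $\lfloor(t-1)/L\rfloor$ has binary digit $1$. They cover all rounds before the level-$0$ window containing $t$. Hence
\[
n\le L+\sum_jc_j .
\]
Clearly $c_j\le2^jL$. The learner abstains only where every level does, so Lemma~\ref{l:abstain} gives $c_j\pi\le2^{-j}L+2\Gamma$. Consequently
\[
n\le L+L\sum_{j\ge0}\min\left\{2^j,\frac{2^{-j}}{\pi}\right\}+\frac{2J\Gamma}{\pi}\le\frac{5L}{\sqrt\pi}+\frac{2J\Gamma}{\pi}.
\]
In the last step we split the sum at $2^j=\pi^{-1/2}$ into two geometric series, each at most $2\pi^{-1/2}$. One of the two terms on the right is at least $n/2$, and so
\[
\pi_t\le\min\left\{1,\left(\frac{10L}{n}\right)^2\right\}+\frac{4J\Gamma}{n}.
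\]
Each value of $n$ occurs for at most one clean round, and $n=0$ contributes at most $1$. Summing over $n$,
\[
\E[\Abs]\le2+20L+4J\Gamma(1+\ln T)=20L+O(\Delta\log^4T).
\]
For the last claim of the theorem, take $L=\lceil\sqrt{dT}\rceil$.
\end{proof}

\subsection{Halfspaces}

\begin{corollary}\label{c:half}
Let $T\ge d\ge2$. The optimal error of halfspaces in $\R^d$ is $\Omega(\sqrt{dT})$ and $O(\sqrt{dT\log d})$, and it is $\Theta(\sqrt{dT})$ if $T\ge d^6$. Moreover, for every integer $L\in[d,T]$:
\begin{enumerate}
\item some learner has $\Mis=O(dT/L)$ and $\E[\Abs]=O(L+d^3\log^5T)$ against every adaptive adversary;
\item every learner has $\E[\Mis]\ge dT/(72L)$ or $\E[\Abs]\ge L/9$ against some oblivious adversary.
\end{enumerate}
\end{corollary}

\begin{proof}
Halfspaces have VC dimension $d+1$. By Theorem~\ref{t:red}, their $O(d\log T)$-reduction dimension is $O(d^3\log T)$. So the first item follows from Theorem~\ref{t:binary}. The second item is Theorem~\ref{t:lower} with $k=1$ and $r=\lfloor(d+1)/3\rfloor\ge d/4$.

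Now take $L=\lceil\sqrt{dT}\rceil$. The second item gives the lower bound. If $T\ge d^6$, then $d^3\log^5T\le\sqrt{dT}\cdot T^{-1/12}\log^5T=O(\sqrt{dT})$, so the first item matches it. If $T<d^6$, then Theorem~\ref{t:linear} gives error $O(\sqrt{dT\log T})=O(\sqrt{dT\log d})$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDMUV14} M.-F. Balcan, A. Daniely, R. Mehta, R. Urner, and V. V. Vazirani. Learning economic parameters from revealed preferences. In \emph{WINE}, 2014.

\bibitem{BEGNY26} M. Blanchard, E. Edelman, S. Goel, S. Narayanan, and J. Yu. Tight mistake--abstention tradeoffs for sequential prediction under adversarial injections. arXiv:2611.28579, 2026.

\bibitem{BBL05} S. Boucheron, O. Bousquet, and G. Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM: Probability and Statistics}, 9:323--375, 2005.

\bibitem{BKMS21} M. Braverman, G. Kol, S. Moran, and R. R. Saxena. Convex set disjointness, distributed learning of halfspaces, and LP feasibility. arXiv:1909.03547, 2019.

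\bibitem{DS14} A. Daniely and S. Shalev-Shwartz. Optimal learners for multiclass problems. In \emph{COLT}, 2014.

\bibitem{EG26} E. Edelman and S. Goel. Reliable abstention under adversarial injections: tight lower bounds and new upper bounds. arXiv:2602.20111, 2026.

\bibitem{EHKS20} E. Ezra, S. Har-Peled, H. Kaplan, and M. Sharir. Decomposing arrangements of hyperplanes: VC-dimension, combinatorial dimension, and point location. arXiv:1712.02913, 2017.

\bibitem{GHMS23} S. Goel, S. Hanneke, S. Moran, and A. Shetty. Adversarial resilience in sequential prediction via abstention. In \emph{NeurIPS}, 2023. arXiv:2306.13119.

\bibitem{Lit88} N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning}, 2:285--318, 1988.

\bibitem{LW94} N. Littlestone and M. K. Warmuth. The weighted majority algorithm. \emph{Information and Computation}, 108:212--261, 1994.

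\bibitem{Mon26} O. Montasser. Agnostic online learning with reliable abstention. arXiv:2611.37947, 2026.

\bibitem{YB26} J. Yu and M. Blanchard. Distribution-free sequential prediction with abstentions. arXiv:2602.17918, 2026.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Background}
\label{s:background}

Besides Sauer's lemma and Hoeffding's inequality, we use two results from the literature. The first is the relative deviation inequality of Vapnik and Chervonenkis.

\begin{theorem}[see \cite{BBL05}, Theorem 5.1]\label{t:vc}
Let $\CS$ be a family of sets that has at most $\Pi$ traces on any $2n$ points. Let $P_n$ be the empirical distribution of $n$ independent draws from $P$, and let $u=(\ln\Pi+\ln(4/\delta))/n$. With probability at least $1-\delta$, every $S\in\CS$ satisfies $P(S)-P_n(S)\le2\sqrt{uP(S)}$, and hence $P(S)\le2P_n(S)+4u$.
\end{theorem}

\begin{theorem}[\cite{YB26}]\label{t:red}
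Halfspaces in $\R^d$ have $\ell$-reduction dimension $O(d^2\ell)$.
\end{theorem}

\section{The lower bound in Theorem~\ref{t:linear}}
\label{s:lower}

The case $k=1$ below follows the tree constructions of \cite{EG26,YB26,BEGNY26}. We realize these inside linear classes, and we show that with more labels the adversary can force $k$ times as many mistakes.

\begin{theorem}\label{t:lower}
Let $r,k,L$ be positive integers with $rk\le L\le T$, and let $b=100T^3$. There are a $3r$-dimensional linear class with at most $2b^{k-1}$ labels and a randomized oblivious adversary against which every learner has
\[
\E[\Abs]\ge\frac L9\qquad\text{or}\qquad\E[\Mis]\ge\frac{rkT}{18L}.
\]
For $k=1$ the class can be taken to be halfspaces in $\R^{3r-1}$.
\end{theorem}

\begin{proof}
Let $m=\lfloor T/L\rfloor\ge T/(2L)$. We use $m$ blocks of $L$ rounds. Any remaining rounds are injected arbitrarily and ignored.

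\emph{The class.} Associate with each string $v$ over $[b]$ an open interval $I_v\subseteq(0,1)$. The empty string gets $(0,1)$, and $I_{v1},\dots,I_{vb}$ are the $b$ equal parts of $I_v$. Let $U$ be the set of strings of length less than $k$, and let $\Ycal=U\cup\{*\}$. Then $|\Ycal|\le2b^{k-1}$.

An instance is a triple $x=(c,u,f)$, where $c\in[r]$, $u$ is a string, and $f:U\to[b]$. View $\R^{3r}$ as $r$ groups of three coordinates. Put $\Psi(x,*)=0$. For $v\in U$, let $(\alpha,\alpha')$ be the interval of the concatenation $u\,v\,f(v)$. Let $\Psi(x,v)$ equal $(-\alpha\alpha',\ \alpha+\alpha',\ -1)$ in group $c$ and zero elsewhere.

The target is specified by strings $\theta_1,\dots,\theta_r$ of length $mk$. Let $\tau_c$ be the midpoint of $I_{\theta_c}$, and let $w^*$ equal $(1,\tau_c,\tau_c^2)$ in group $c$. Then
\[
\inner{w^*,\Psi(x,v)}=(\tau_c-\alpha)(\alpha'-\tau_c).
\]
We will only use strings $u$ of length at most $(m-1)k$. For these, the score is positive if $u\,v\,f(v)$ is a prefix of $\theta_c$, and negative otherwise. So the label is $*$ if no $v$ gives a prefix of $\theta_c$, and it is $v$ if $v$ is the only string that does.

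When $k=1$, the set $U$ has a single element $v$, and the label is determined by the sign of $\inner{w^*,\Psi(x,v)}$. All the vectors $\Psi(x,v)$ lie in one affine hyperplane, since their third coordinates sum to $-1$ over the groups. Presenting $x$ as the point $\Psi(x,v)$ of this hyperplane makes the target a halfspace in $\R^{3r-1}$.

\emph{The adversary.} Choose $\theta_1,\dots,\theta_r$ and a block $i^*\in[m]$ independently and uniformly. In block $i$, let $u_c$ be the prefix of $\theta_c$ of length $(i-1)k$. Let $P_i$ be the law of $(c,u_c,f)$ for uniform $c$ and $f$. The clean distribution is $P=P_{i^*}$.

At the start of each block, set $v_1,\dots,v_r$ to the empty string. In each round draw $(c,u_c,f)\sim P_i$ and an independent bit $\gamma$ with
\[
\Pr[\gamma=1]=q:=\frac{rk}{2L}\le\frac12 .
\]
Call the round \emph{live} if $|v_c|<k$. If the round is live and $\gamma=1$, overwrite $f(v_c)$ with the symbol of $\theta_c$ that follows the prefix $u_cv_c$, and append this symbol to $v_c$ after the round. Present $(c,u_c,f)$.

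The round is clean if $i=i^*$ and $\gamma=0$, and injected otherwise. Clean rounds present independent draws from $P$, and they have no effect on the injected instances. So this is an oblivious adversary.

\emph{Ideal labels.} Define the \emph{ideal label} of a round to be $v_c$ if $f(v_c)$ was overwritten, and $*$ otherwise. The true label can differ from it only if an entry $f(v)$ that was not overwritten makes $u_c\,v\,f(v)$ a prefix of $\theta_c$. There are $k$ strings $v$ for which this is possible, so it has probability at most $k/b$ in each round. Over the whole run it has probability at most $Tk/b\le1/(100T)$.

Let $\Mis'$ and $\Abs'$ be the counts when the learner is shown, and judged against, the ideal labels. Their expectations differ from $\E[\Mis]$ and $\E[\Abs]$ by at most $1/100$.

\emph{The ideal run.} Fix a round. Condition on the instances and bits of all earlier rounds and on the current strings $u_1,\dots,u_r$. These determine the earlier ideal labels and the strings $v_c$, and they depend on each $\theta_c$ only through its prefix $u_cv_c$. The next symbol of $\theta_c$ is therefore uniform, and overwriting does not change the conditional law of the instance. So $\gamma$ is independent of the past and of the current instance. These determine whether the round is live and, together with the learner's own randomness, what it outputs. The block $i^*$ is independent of all of this.

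It follows that in a live round any prediction is wrong with probability at least $q$, and an abstention is charged with probability $(1-q)/m\ge1/(2m)$. In every round $\E|v_c|\le qL/r=k/2$, so by Markov's inequality the round is live with probability at least $1/2$. Hence
\[
\frac{\E[\Mis']}{q}+2m\,\E[\Abs']\ge\frac{mL}{2}.
\]
Thus $\E[\Abs']\ge L/8$ or $\E[\Mis']\ge qmL/4=mrk/8$. Since $\frac18-\frac1{100}\ge\frac19$, we conclude that $\E[\Abs]\ge L/9$ or $\E[\Mis]\ge mrk/9\ge rkT/(18L)$.
\end{proof}

To deduce the lower bound in Theorem~\ref{t:linear}, take
\[
r=\lfloor D/3\rfloor,\qquad k=\min\{\lfloor T/r\rfloor,\ 1+\lfloor\log_b(K/2)\rfloor\},\qquad L=\lceil\sqrt{rkT}\rceil .
\]
Pad the class with zero coordinates, and with labels that have $\Psi=0$ and lose ties to $*$, so that it has dimension $D$ and $K$ labels. Every learner then has error at least $\sqrt{rkT}/36$. This is the claimed bound, because $1+\lfloor\log_b(K/2)\rfloor=\Omega(\log(KT)/\log T)$.

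Finally, take $r=1$ and $k=L=T$, and form the disjoint union of the resulting domains over all $T$, padding the labels in the same way. This gives a single $3$-dimensional linear class, with countably many labels, whose optimal error is at least $T/18$ for every $T$.

\end{document}
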